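\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Parisi measures near the origin: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Chen proved that, for every mixed $p$-spin model with no external
field, the origin lies in the support of the Parisi measure, and that it is
followed by an explicit gap when $\xi''(0)<1$. We give a short proof of both
statements from the definition of the Parisi functional. It rests on an exact
identity for the effect of making the distribution function constant on an
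initial interval. The identity involves a single Gaussian variable. It replaces
the first variation formula, the stochastic calculus and the higher order
regularity theory used in earlier proofs.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

The order parameter of a mean field spin glass is a probability measure on
$[0,1]$, which is specified only as the solution of a variational problem. We
refer to \cite{MPV,Tal11} for its physical meaning and its mathematical theory.
This note is about the behavior of that measure near the origin.

The mixed $p$-spin model with no external field is the centered Gaussian
process $H_N$ on $\{-1,+1\}^N$ with covariance
\[
\E H_N(\sigma)H_N(\sigma')=N\xi\Big(\frac1N\sum_{i=1}^N\sigma_i\sigma_i'\Big),
\qquad \xi(u)=\sum_{p\ge2}\beta_p^2u^p,
\]
where $0<\sum_{p\geq 2}2^p\beta_p^2<\infty$. Thus $\xi'(0)=0$, and both
$\xi''(u)$ and $\xi'(u)/u$ are positive and nondecreasing on $(0,1]$. Let
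$M[0,1]$ be the set of probability measures on $[0,1]$. The Parisi formula
\cite{Guerra03,Tal06,Pan14} states that almost surely
\[
\lim_{N\to\infty}\frac1N\log\sum_\sigma e^{H_N(\sigma)}
=\log2+\min_{\mu\in M[0,1]}\cP(\mu),
\]
with the functional $\cP$ defined in \eqref{eq:P} below. A minimizer is called
a \emph{Parisi measure}. It is unique \cite{ACunique}, but we will not use this.

The physics literature predicts that the support of a Parisi measure starts at
zero, whatever the temperature. This was established by Auffinger and Chen
\cite[Theorem~1]{AC}, and their theorem is an input to later work on the phase
diagram, for instance \cite{Zhou}. We prove it in the following form.

\begin{theorem}\label{thm}
Every Parisi measure $\mu_P$ has the following properties.
\begin{itemize}
\item[$(i)$] $0\in\supp\mu_P$.
\item[$(ii)$] If $r\in(0,1]$ and $\xi'(u)<u$ for all $0<u<r$, then
$\mu_P([0,r])=\mu_P(\{0\})$. In particular, if $\xi''(0)<1$ and
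$\hat q\in[0,1]$ solves $\xi''(\hat q)=1$, then
$\mu_P([0,\hat q])=\mu_P(\{0\})$.
\end{itemize}
\end{theorem}

In \cite{AC}, part $(ii)$ is stated for the interval $[0,\hat q)$. The longer
interval above comes at no cost, and it can also be extracted from the
estimates of that paper. The further theorems of \cite{AC}, which concern the
rest of the support and the spherical model, are not treated here.

\begin{example}[pure $3$-spin model]
Let $\xi(u)=\beta_3^2u^3$ with $3\beta_3^2\ge1$. Then $\mu_P$ has an atom at
$0$ and no mass in $(0,1/(3\beta_3^2)]=(0,2\hat q]$.
\end{example}

We now describe the earlier proofs. Part $(i)$ was first obtained by Chen
\cite[Theorem~4]{Chen14}, for even models and for limits of finitely supported
minimizers. The general proof in \cite{AC} studies a function $\Gamma(u)$, the
mean square slope of the solution of the Parisi PDE under a tilted Wiener
measure. Differentiating $\cP$, as in \cite{TalPM}, leads to the conditions
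$\Gamma(q)=q$ and $\Gamma'(q)\le1$ at $q=\min\supp\mu_P$. It\^o's formula shows
that $\Gamma$ is strictly convex on $[0,q]$, and as $\Gamma(0)=0$ this forces
$q=0$. Part $(ii)$ follows from the bound $\Gamma'\le\xi''$. The tilted measure
is now usually described by the diffusion of \cite{ACunique}, and the optimality
conditions are derived from the first variation formula of Chen \cite{Chen17}
and Jagannath and Tobasco \cite{JT}. In this framework Pei
\cite[Lemma~5.1]{Pei} gave a direct proof of $(i)$: if $q>0$, convexity of
$\Gamma$ makes it favorable to move mass to the origin. See also Lopatto
\cite[Appendix~B]{Lop} for the Sherrington--Kirkpatrick model.

In these proofs the final deduction is brief, and the work lies in what
precedes it. One has to control higher derivatives of the PDE solution for a
general measure, construct and differentiate $\Gamma$, and differentiate $\cP$.
Our proof of $(i)$ keeps the outline of the final deduction, in the form closest
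to Pei's, but neither part needs these preparations. We compare a measure only
with those obtained by \emph{flattening} its distribution function to a
constant on an interval $[0,r)$. The PDE solution is unchanged after time $r$,
and before time $r$ the new solution is a single Gaussian integral. The change
in $\cP$ can therefore be computed exactly.

Section~\ref{sec:pde} defines $\cP$ and records the one estimate on the PDE
that we need. The flattening identity is proved in Section~\ref{sec:flat}, and
Theorem~\ref{thm} in Section~\ref{sec:proof}.

\section{The Parisi PDE and its first derivative}\label{sec:pde}

Throughout, $z$ is a standard Gaussian variable. For $m\in(0,1]$ and $t\ge0$,
put
\[
T_{m,t}f(x)=\frac1m\log\E\exp\big(mf(x+z\sqrt t)\big),
\qquad T_{0,t}f(x)=\E f(x+z\sqrt t).
\]
Write $\alpha_\mu(u)=\mu([0,u])$ and
$d(\mu,\nu)=\int_0^1|\alpha_\mu-\alpha_\nu|\,du$, and let $M_d[0,1]$ consist of
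the finitely supported measures in $M[0,1]$. For $\mu\in M_d[0,1]$, the
function $\Phi_\mu$ on $\R\times[0,1]$ is determined by
$\Phi_\mu(x,1)=\log\cosh x$ and
\begin{equation}\label{eq:CH}
\Phi_\mu(\cdot,s)=T_{m,\,\xi'(r)-\xi'(s)}\Phi_\mu(\cdot,r)
\qquad\text{whenever $\alpha_\mu\equiv m$ on $[s,r)$}.
\end{equation}
This is the Cole--Hopf solution of the Parisi PDE: $\Phi_\mu$ and
$\partial_x\Phi_\mu$ are continuous, and for $u$ away from the atoms of $\mu$,
\begin{equation}\label{eq:PDE}
\partial_u\Phi_\mu=-\frac{\xi''(u)}2
\Big(\partial_x^2\Phi_\mu+\alpha_\mu(u)(\partial_x\Phi_\mu)^2\Big)
\end{equation}
in the classical sense. For a general $\mu\in M[0,1]$, one defines $\Phi_\mu$
by continuity, using Guerra's bound \cite{Guerra03}
\begin{equation}\label{eq:Lip}
\|\Phi_\mu-\Phi_\nu\|_\infty\le\tfrac12\,\xi''(1)\,d(\mu,\nu).
\end{equation}
(Remark~\ref{rem} recalls its proof.) The Parisi functional is
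\begin{equation}\label{eq:P}
\cP(\mu)=\Phi_\mu(0,0)-\frac12\int_0^1u\,\xi''(u)\,\alpha_\mu(u)\,du.
\end{equation}

We will always approximate $\mu$ by its image $\mu_n\in M_d[0,1]$ under
rounding down to a finite grid in $[0,1]$ that contains $0$ and $1$ and has
mesh at most $1/n$. Then $\alpha_{\mu_n}\ge\alpha_\mu$ and
$d(\mu_n,\mu)\le1/n$. Taking grids that contain $s$ and $r$ shows that
\eqref{eq:CH} holds for every $\mu\in M[0,1]$.

The next lemma is standard; compare \cite[Lemma~14.7.16]{Tal11}.

\begin{lemma}\label{lem:reg}
If $\mu\in M_d[0,1]$ and $u\in[0,1]$, then $f=\Phi_\mu(\cdot,u)$ is even and
\begin{equation}\label{eq:conv}
0\le f''\le1-(f')^2.
\end{equation}
For every $\mu\in M[0,1]$, the derivative $\partial_x\Phi_\mu$ exists and is
the uniform limit of $\partial_x\Phi_{\mu_n}$. In particular, it is continuous
on $\R\times[0,1]$, odd in $x$, and at most $1$ in absolute value.
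\end{lemma}

\begin{proof}
The function $\log\cosh$ is even and satisfies \eqref{eq:conv}. Suppose that
$f$ has these two properties. Then $g=T_{m,t}f$ is even, and
\[
g'=\langle f'\rangle,\qquad
g''=\langle f''\rangle+m\big(\langle(f')^2\rangle-\langle f'\rangle^2\big),
\]
where $\langle\cdot\rangle$ is the average under the law of $x+z\sqrt t$ tilted
by $e^{mf}$. Since $0\le m\le1$, we get
$0\le g''\le\langle f''+(f')^2\rangle-(g')^2\le1-(g')^2$. The first claim
follows from \eqref{eq:CH}.

By \eqref{eq:conv}, $\partial_x\Phi_{\mu_n}$ differs by at most $h/2$ from the
difference quotient with step $h>0$. Hence
\[
\|\partial_x\Phi_{\mu_n}-\partial_x\Phi_{\mu_k}\|_\infty
\le h+\frac2h\|\Phi_{\mu_n}-\Phi_{\mu_k}\|_\infty
\qquad\text{for all }h>0.
\]
So the derivatives are uniformly Cauchy, which gives the second claim.
\end{proof}

\section{The Parisi functional under flattening}\label{sec:flat}

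For $\mu\in M[0,1]$ and $m,u\in[0,1]$, set $Y_u=z\sqrt{\xi'(u)}$ and
\[
\gamma_\mu(m,u)=
\frac{\E\big[(\partial_x\Phi_\mu(Y_u,u))^2\,e^{m\Phi_\mu(Y_u,u)}\big]}
{\E\,e^{m\Phi_\mu(Y_u,u)}}.
\]
By Lemma~\ref{lem:reg} and dominated convergence, $\gamma_\mu$ is a continuous
map from $[0,1]^2$ to $[0,1]$. Also $\gamma_{\mu_n}\to\gamma_\mu$ uniformly,
because $\Phi_{\mu_n}$ and $\partial_x\Phi_{\mu_n}$ converge uniformly. Both
parts of Theorem~\ref{thm} come from the following identity.

\begin{proposition}\label{prop}
Let $\mu\in M[0,1]$, $0<r\le1$ and $0\le m\le\alpha_\mu(r)$. Let
$\nu\in M[0,1]$ be given by $\alpha_\nu=m$ on $[0,r)$ and
$\alpha_\nu=\alpha_\mu$ on $[r,1]$. Then
\begin{equation}\label{eq:flat}
\cP(\nu)-\cP(\mu)=\frac12\int_0^r\xi''(u)\,\big(m-\alpha_\mu(u)\big)\,
\big(\gamma_\mu(m,u)-u\big)\,du.
\end{equation}
\end{proposition}

The proof is the familiar differentiation of one step of the Parisi recursion
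with respect to its variance; see \cite{Guerra03} and
\cite[Section~14.7]{Tal11}. Since this step is the outermost one, the derivative
does not have to be carried through any other step.

\begin{proof}
If $\nu_n$ is built from $\mu_n$ with the same $m$ and $r$, then
$d(\nu_n,\nu)\le1/n$, and both sides of \eqref{eq:flat} pass to the limit. We
may thus assume that $\mu\in M_d[0,1]$. Write $\Phi=\Phi_\mu$ and consider the
continuous function
\[
L(u)=\big(T_{m,\xi'(u)}\Phi(\cdot,u)\big)(0),\qquad 0\le u\le r.
\]
Clearly $L(0)=\Phi_\mu(0,0)$. Since $\Phi_\nu(\cdot,r)=\Phi(\cdot,r)$, formula
\eqref{eq:CH} gives $L(r)=\Phi_\nu(0,0)$. If $u\in(0,r)$ is not an atom of
$\mu$, the chain rule, Gaussian integration by parts and \eqref{eq:PDE} give
\[
L'(u)=
\frac{\E\Big[\Big(\partial_u\Phi+\frac{\xi''(u)}2
\big(\partial_x^2\Phi+m(\partial_x\Phi)^2\big)\Big)e^{m\Phi}\Big]}
{\E\,e^{m\Phi}}
=\frac{\xi''(u)}2\big(m-\alpha_\mu(u)\big)\gamma_\mu(m,u),
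\]
where $\Phi$ and its derivatives are evaluated at $(Y_u,u)$. This includes the
case $m=0$, and is justified because the three derivatives of $\Phi$ are
bounded, by \eqref{eq:conv} and \eqref{eq:PDE}. Integrate over $[0,r]$ and add
the change in the second term of \eqref{eq:P}.
\end{proof}

For part $(ii)$ we also need an upper bound on $\gamma_\mu$.

\begin{lemma}\label{lem:bound}
We have $\gamma_\mu(m,u)\le\xi'(u)$ for all $\mu\in M[0,1]$ and $m,u\in[0,1]$.
\end{lemma}

\begin{proof}
Again we may assume that $\mu\in M_d[0,1]$. Let $f=\Phi_\mu(\cdot,u)$. From
$f'(0)=0$ and $0\le f''\le1$ we get $f'(x)^2\le xf'(x)$. With all functions
evaluated at $Y_u$, Gaussian integration by parts and \eqref{eq:conv} yield
\[
\E\big[(f')^2e^{mf}\big]\le\E\big[Y_uf'e^{mf}\big]
=\xi'(u)\,\E\big[\big(f''+m(f')^2\big)e^{mf}\big]
\le\xi'(u)\,\E\,e^{mf}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
The bound \eqref{eq:Lip}, which is needed to define $\cP$, follows from the
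same computation of $L'$. Let $\mu,\nu\in M_d[0,1]$ be arbitrary and put
$D(u)=\|\Phi_\mu(\cdot,u)-\Phi_\nu(\cdot,u)\|_\infty$. Suppose that
$\alpha_\nu\equiv m$ on $[s,r)$. The function
$u\mapsto\big(T_{m,\xi'(u)-\xi'(s)}\Phi_\mu(\cdot,u)\big)(x)$ has derivative at
most $\frac12\xi''|m-\alpha_\mu|$ in absolute value, and $T_{m,t}$ does not
increase uniform distances. Hence
$D(s)\le D(r)+\frac12\int_s^r\xi''|\alpha_\nu-\alpha_\mu|\,du$. Summing over
the steps of $\alpha_\nu$ and using $D(1)=0$ gives \eqref{eq:Lip}.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We drop the subscript $\mu_P$ from $\alpha$, $\Phi$ and $\gamma$. Since $\mu_P$
minimizes $\cP$, Proposition~\ref{prop} gives
\begin{equation}\label{eq:min}
\int_0^r\xi''(u)\,\big(m-\alpha(u)\big)\,\big(\gamma(m,u)-u\big)\,du\ge0
\qquad\text{for }0<r\le1,\ 0\le m\le\alpha(r).
\end{equation}

\begin{proof}[Proof of $(i)$]
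Suppose that $q=\min\supp\mu_P>0$. Then $\alpha=0$ on $[0,q)$ and $\alpha>0$ on
$(q,1]$.

First, $\gamma(0,q)\le q$. Otherwise $q<1$, and by continuity $\gamma(0,u)>u$
on some interval $[q,r]$ with $q<r\le1$. This contradicts \eqref{eq:min} with
$m=0$.

Next we show that
\begin{equation}\label{eq:below}
\gamma(0,u)<u\qquad\text{for }0<u<q.
\end{equation}
Let $(h_n)_{n\ge0}$ be the Hermite polynomials, normalized to form an
orthonormal basis for the standard Gaussian measure. Recall that $h_0=1$,
$h_1(x)=x$, and that Mehler's formula reads
$\E h_n(x\sqrt\rho+z\sqrt{1-\rho})=\rho^{n/2}h_n(x)$ for $0\le\rho\le1$. The
function $g(x)=\partial_x\Phi(x\sqrt{\xi'(q)},q)$ is bounded and odd, so it has
an $L^2$ expansion $g=\sum_{n\ge1}c_nh_n$, and $\sum_nc_n^2=\gamma(0,q)\le q$.
Put $\rho=\xi'(u)/\xi'(q)$, so that $0<\rho\le u/q<1$. Differentiating
\eqref{eq:CH} in $x$, with $m=0$ on $[u,q)$, we find
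\[
\partial_x\Phi\big(x\sqrt{\xi'(u)},u\big)
=\E g\big(x\sqrt\rho+z\sqrt{1-\rho}\big),
\qquad\text{and hence}\qquad
\gamma(0,u)=\sum_{n\ge1}c_n^2\rho^n.
\]
If $g=0$, this gives \eqref{eq:below}. Otherwise $g$, being bounded, is not a
multiple of $h_1$. Then $c_n\ne0$ for some $n\ge2$, and
$\gamma(0,u)<\rho\sum_nc_n^2\le\rho q\le u$.

Finally, we move a small mass $m\in(0,1]$ to the origin. Let
$r_m=\min\{u:\alpha(u)\ge m\}$. Then $r_m\downarrow q$ as $m\downarrow0$. On
$[q,r_m)$ we have $0\le m-\alpha(u)\le m$ and $\gamma(m,u)-u\le1$. Taking
$r=r_m$ in \eqref{eq:min} and dividing by $m$, we obtain
\[
0\le\int_0^q\xi''(u)\big(\gamma(m,u)-u\big)\,du+\xi'(r_m)-\xi'(q).
\]
As $m\downarrow0$, the right side tends to
$\int_0^q\xi''(u)(\gamma(0,u)-u)\,du$, which is negative by \eqref{eq:below}.
This contradiction shows that $q=0$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Take $m=\alpha(r)$ in \eqref{eq:min}. For $0<u<r$ we have $\xi''(u)>0$ and
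$m-\alpha(u)\ge0$, while $\gamma(m,u)-u\le\xi'(u)-u<0$ by
Lemma~\ref{lem:bound}. Therefore $\alpha=m$ almost everywhere on $(0,r)$. By
right continuity $\alpha(0)=\alpha(r)$, that is, $\mu_P(\{0\})=\mu_P([0,r])$.

If $\xi''(0)<1=\xi''(\hat q)$, then $\hat q>0$ and $\xi''\le1$ on $[0,\hat q]$,
with strict inequality near $0$. Thus $\xi'(u)<u$ on $(0,\hat q]$, and we may
take $r=\hat q$.
\end{proof}

\end{document}
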